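\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[lmargin=3.2cm, rmargin=3.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{question}{Question}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cp}{\mathbb{CP}^2}
\newcommand{\cpbar}{\overline{\mathbb{CP}}{}^2}

\title{On genus and double points in closed four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kronheimer and Mrowka asked whether an embedded surface of genus $g$ in a closed, simply connected 4-manifold is always homologous to an immersed sphere with $g$ double points. We show that it is not, even when the surface is an algebraic curve in a complex projective surface. The number of extra double points that are needed can be arbitrarily large, and in our examples it is asymptotically at least $g/4$.

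We count the double points of the two signs separately. Since the curve is complex, at least $g$ of them are positive. To force negative ones as well, we construct simply connected surfaces of general type containing a smooth connected curve whose class is divisible by two and whose self-intersection is less than $-4b^-$.
\end{abstract}

\maketitle

\section{Introduction}

Kronheimer and Mrowka have asked whether the handles of a surface in a closed, simply connected 4-manifold can be traded for double points \cite{kronheimer_talk}. The opposite trade is always available, since a transverse double point can be smoothed at the price of one handle. Their question is whether a homology class that contains an embedded surface of genus $g$ must contain an immersed sphere with only $g$ double points. It is of particular interest for algebraic curves, where it is a smooth counterpart to questions about the existence of rational curves on surfaces of general type.

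In this paper we show that the answer is no, and that the counterexamples can be taken to be algebraic.

All of our manifolds are smooth and oriented. By an \emph{immersed surface} $\Sigma$ we mean an immersion of a closed, connected surface whose only self-intersections are transverse double points. We write $g(\Sigma)$ for the genus of the domain, and $p(\Sigma)$ and $n(\Sigma)$ for the numbers of positive and negative double points.

\begin{defn} Let $X$ be a closed, simply connected 4-manifold and let $\xi \in H_2(X;\zz)$. Then $g(\xi)$ is the least genus of an embedded surface representing $\xi$. The numbers $c(\xi)$, $c^+(\xi)$ and $c^-(\xi)$ are the least values of $p+n$, of $p$ and of $n$, respectively, on immersed spheres representing $\xi$.
\end{defn}

Such spheres exist by the Hurewicz theorem. We have $c(\xi) \geq g(\xi)$ and $c(\xi) \geq c^+(\xi)+c^-(\xi)$, and the question is whether $c(\xi) = g(\xi)$. Our main result is the following.

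\begin{thm} For every integer $m \geq 4$, there is a simply connected complex projective surface $X_m$ containing a smooth, connected complex curve $C_m$ of genus
\[g_m = 32m^4+80m^2+9,\]
such that every immersed sphere homologous to $C_m$ has at least $g_m$ positive double points and at least
\[\delta_m = 8m^4-104m^2-9 > 0\]
negative double points.
\label{thm_main}
\end{thm}

For example, $C_4$ has genus $9481$, and a sphere in its class needs at least $9856$ double points. Letting $m$ grow, we get a quantitative answer.

\begin{cor} The difference $c(\xi)-g(\xi)$ is unbounded over classes in closed, simply connected 4-manifolds. Moreover, for every $\epsilon>0$, there are classes of arbitrarily large genus with $c(\xi) \geq (\frac54 -\epsilon)g(\xi)$.
\label{cor_gap}
\end{cor}

The earlier results that we know of concern the relative version of the question, in which $g$ and $c$ are replaced by the slice genus and the four-dimensional clasp number of a knot. These two invariants can differ \cite{murakami_yasuhara, owens_strle}. Daemi and Scaduto \cite{daemi_scaduto}, Juh\'asz and Zemke \cite{juhasz_zemke}, and Feller and Park \cite{feller_park} showed that their difference is unbounded. The proofs use invariants of the knot, and so they give no constraint on a sphere that is free to move through a closed manifold. We do borrow from the last two papers the plan of bounding the two signs of double points by different means.

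Our starting point is the treatment of immersed cobordisms in Gong's study of the invariant $s^\sharp$ \cite{gong}, which builds on \cite{kronheimer_obstruction, gtri}. There, an immersed surface is measured by $g+p$. A positive double point is worth one handle, a negative double point is free, and complex curves are the extremal case. We apply this accounting twice to a single homology class, once for each orientation of the 4-manifold. For the complex orientation it gives the following inequality, in whose proof the symplectic Thom theorem takes the place of the non-vanishing theorem used in \cite{gong}.

\begin{propn} Let $C$ be a smooth, connected complex curve in a complex projective surface $X$. If $\Sigma$ is an immersed surface homologous to $C$, then
\[g(\Sigma)+p(\Sigma) \geq g(C).\]
\label{propn_positive}
\end{propn}

For the opposite orientation, it is the positive double points that are free. Here we use Rokhlin's genus bound, and obtain the following.

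\begin{propn} Let $X$ be a closed, simply connected 4-manifold. If $\Sigma$ is an immersed surface whose class $\xi \in H_2(X;\zz)$ is divisible by $2$, then
\[g(\Sigma)+n(\Sigma) \geq -\tfrac14 \xi^2 - b^-(X).\]
\label{propn_negative}
\end{propn}

Inequalities of both kinds are well known; compare \cite{fintushel_stern} and \cite{gilmer}. The new point is that both can have content for the same class. For this, we need a connected complex curve which is divisible by $2$ and satisfies $C^2 < -4b^-(X)$, on a surface that is simply connected.

The constant $4$ is a familiar barrier. If one blows up the singular points of an arrangement of lines in the plane, or of elliptic curves in an abelian surface, then the proper transform has self-intersection at least $-4$ times the number of points \cite{bauer_et_al, roulleau}. We will show that the barrier can be crossed on surfaces of general type.

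\begin{thm} For every integer $m \geq 2$, there is a simply connected complex projective surface $X_m$ of general type containing a smooth, connected complex curve $C_m$ of genus $g_m$, such that $[C_m]$ is divisible by $2$ and
\[C_m^2 = -256m^4+512m^2+32, \qquad b^-(X_m) = 56m^4-24m^2+1.\]
\label{thm_curves}
\end{thm}

The construction uses several classical devices. We produce singular points from an equation $f_1(x) = f_2(y)$ whose two sides share their critical values, in the manner of Chmutov \cite{chmutov}. The $f_j$ come from Latt\`es maps \cite{milnor}. We then pass to a bidouble cover of $\pp^1 \times \pp^1$, a singular member of one of the families studied by Catanese \cite{catanese}. This turns all the singular points of the curve into quadruple points, which we blow up, much as in Hirzebruch's work on arrangements of elliptic curves \cite{hirzebruch}.

Finally, there is a signed form of the question, recorded in the introduction of \cite{daemi_scaduto}, which asks how large $c^+(\xi)-g(\xi)$ can be. We do not settle that form. Our theorem concerns the total number of double points.

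\section{Background}

We begin by reviewing three standard ways of removing a double point. For a connected sum $X \# Y$, we regard $H_2(X;\zz)$ as a summand of $H_2(X \# Y;\zz)$.

\begin{lemma} Let $\Sigma$ be an immersed surface in $X$ representing $\xi$. Any one of its double points can be removed, without changing the others, in the following ways.
\begin{enumerate}[(a)]
\item A double point of either sign can be removed to give a surface of genus $g(\Sigma)+1$ representing $\xi$ in $X$.
\item A negative double point can be removed to give a surface of genus $g(\Sigma)$ representing $\xi$ in $X \# \cpbar$.
\item A positive double point can be removed to give a surface of genus $g(\Sigma)$ representing $\xi$ in $X \# \cp$.
\end{enumerate}
\label{lemma_moves}
\end{lemma}

\begin{proof} In a small ball around the double point, $\Sigma$ consists of two disks bounding an oriented Hopf link. For (a), replace these disks by an oriented annulus with the same boundary. The domain stays connected, and its Euler characteristic drops by $2$.

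For (b), choose complex coordinates on the ball, compatible with the orientation of $X$, in which the two sheets are the axes. The double point is negative, so exactly one of the sheets has its complex orientation. After we blow up the origin, the two sheets are disjoint, and they meet the exceptional sphere with signs $+1$ and $-1$. The new surface therefore has intersection number zero with that sphere, and its class is $\xi$.

Reversing the orientation of $X$ exchanges the signs of the double points, so (c) follows from (b).
\end{proof}

We will use two theorems about embedded surfaces. The first is the symplectic Thom theorem of Ozsv\'ath and Szab\'o. It has no hypothesis on the self-intersection, which matters here because our curves have negative square.

\begin{thm}[\cite{ozsvath_szabo}] A connected, embedded symplectic surface in a closed symplectic 4-manifold has the least genus among the connected, embedded surfaces in its homology class.
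\label{thm_thom}
\end{thm}

The second is due to Rokhlin and to Hsiang and Szczarba. It comes from computing the signature of the branched double cover.

\begin{thm}[\cite{rokhlin, hsiang_szczarba}] Let $Z$ be a closed, simply connected 4-manifold with signature $\sigma(Z)$. If a class $\xi \in H_2(Z;\zz)$ is divisible by $2$ and is represented by a connected, embedded surface of genus $g$, then
\[2g + b_2(Z) \geq \left| \sigma(Z) - \tfrac12 \xi^2 \right|.\]
\label{thm_rokhlin}
\end{thm}

We will also need a criterion for irreducibility. Let $\pi:Z \to Y$ be a branched Galois cover of complex surfaces, with finite abelian group $G$. Let $D \subset Y$ be an irreducible curve that is not contained in the branch locus. Deleting the singular points of $D$ and its points on the branch locus leaves a connected Riemann surface $D^\circ$, over which $\pi$ is an unbranched $G$-cover. This cover is connected exactly when its monodromy $\pi_1(D^\circ) \to G$ is onto. Thus $\pi^{-1}(D)$ is irreducible whenever the monodromies around the punctures of $D^\circ$ generate $G$. We will call this the \emph{monodromy criterion}.

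\section{Constructing the curves}

Throughout this section we fix $m \geq 2$, and we set
\[a_1 = 2m(m-1), \qquad a_2 = 2m(m+1).\]
The odd integers $k_1 = 2m-1$ and $k_2 = 2m+1$ are coprime, and $k_j^2 = 2a_j+1$.

\subsection{A singular curve in $\pp^1 \times \pp^1$}

Our first task is to find two rational functions that have nearly all of their critical points over the same three values.

\begin{lemma} There are rational maps $f_1,f_2:\pp^1 \to \pp^1$, with $\deg f_j = 4a_j+2$, that have the following properties.
\begin{enumerate}[(i)]
\item Each of $f_j^{-1}(0)$ and $f_j^{-1}(\infty)$ consists of $a_j$ points of local degree $4$ and two points of local degree $1$.
\item The set $f_j^{-1}(1)$ consists of $2a_j$ points of local degree $2$ and two points of local degree $1$.
\item The only common critical values of $f_1$ and $f_2$ are $0$, $1$ and $\infty$.
\item The curve $\Gamma = \{(x,y) \in \pp^1 \times \pp^1 \mid f_1(x) = f_2(y)\}$ is irreducible.
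\end{enumerate}
\label{lemma_functions}
\end{lemma}

\begin{proof} Let the group $\{\pm 1, \pm i\}$ act on the elliptic curve $\cc/\zz[i]$ by multiplication. The points with non-trivial stabilizer are the four 2-torsion points. Of these, $0$ and $(1+i)/2$ have stabilizers of order $4$, while $1/2$ and $i/2$ form one orbit and have stabilizers of order $2$. By the Riemann--Hurwitz formula, the quotient is $\pp^1$. We choose its coordinate so that these three orbits are $0$, $\infty$ and $1$, respectively.

For odd $k$, multiplication by $k$ is an unbranched cover of degree $k^2$ that commutes with the action. It descends to a map $\phi_k:\pp^1 \to \pp^1$ of degree $k^2$, whose local degree at the orbit of $z$ is
\[|\mathrm{Stab}(kz)| \, / \, |\mathrm{Stab}(z)|.\]
In particular, $\phi_k$ has no critical values outside $\{0,1,\infty\}$. Multiplication by $k$ fixes each 2-torsion point, so $\phi_k$ fixes $0$, $1$ and $\infty$, with local degree $1$ at each. All other orbits are free. Hence the remaining preimages of $0$ and $\infty$ have local degree $4$, and there are $(k^2-1)/4$ over each. The remaining preimages of $1$ have local degree $2$, and there are $(k^2-1)/2$ of them.

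Now choose points $x_1,x_2,y_1,y_2 \in \pp^1$ such that the four values
\[\phi_{k_1}(x_1),\quad \phi_{k_1}(x_2),\quad \phi_{k_2}(y_1),\quad \phi_{k_2}(y_2)\]
are distinct and lie outside $\{0,1,\infty\}$. Let $q_1,q_2:\pp^1 \to \pp^1$ be double covers branched over $\{x_1,x_2\}$ and $\{y_1,y_2\}$, and put $f_j = \phi_{k_j} \circ q_j$. Then $\deg f_j = 2k_j^2 = 4a_j+2$. The map $q_j$ is unbranched over $\phi_{k_j}^{-1}(\{0,1,\infty\})$, so it doubles each of the counts above. This gives (i) and (ii). The other critical values of $f_1$ and $f_2$ are the four displayed values, which gives (iii).

For (iv), consider first the curve $\Gamma_0 = \{\phi_{k_1}(x) = \phi_{k_2}(y)\}$. It contains no horizontal or vertical line, and the function $\phi_{k_1}(x) = \phi_{k_2}(y)$ has total degree $k_1^2k_2^2$ on it. On any irreducible component, this function factors through both projections, so its degree there is a positive multiple of both $k_1^2$ and $k_2^2$. These numbers are coprime, so there is only one component.

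The curve $\Gamma$ is the preimage of $\Gamma_0$ under the $(\zz/2)^2$-cover $q_1 \times q_2$. At a point $(x_1,y) \in \Gamma_0$, the point $y$ is a regular point of $\phi_{k_2}$, and it is neither $y_1$ nor $y_2$. Thus $\Gamma_0$ is locally a graph over the $x$-line, and the monodromy around this point is the covering involution of $q_1$. In the same way, the monodromy around a point $(x,y_1) \in \Gamma_0$ is the covering involution of $q_2$. The monodromy criterion now shows that $\Gamma$ is irreducible.
\end{proof}

We write $\cO(i,j)$ for the line bundle on $\pp^1 \times \pp^1$ whose sections have degree $i$ in $x$ and degree $j$ in $y$. The equation of $\Gamma$ is a section of $\cO(4a_1+2,4a_2+2)$.

Suppose that $(x,y) \in \Gamma$, and that $f_1$ and $f_2$ have local degrees $d_1$ at $x$ and $d_2$ at $y$. In suitable local coordinates $s$ and $t$ on the two factors, the equation is $s^{d_1} = t^{d_2}$. So $\Gamma$ is reduced, and it is singular exactly where $d_1,d_2>1$. By Lemma \ref{lemma_functions}, its singular points are
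\begin{itemize}
\item $2a_1a_2$ ordinary quadruple points $s^4 = t^4$, over the values $0$ and $\infty$;
\item $4a_1a_2$ nodes $s^2 = t^2$, over the value $1$.
\end{itemize}

\subsection{A bidouble cover}

Blowing up a point of multiplicity $r$ on a curve $C$ changes $-\frac14C^2-b^-$ by $\frac14r^2-1$. We therefore gain $3$ from a quadruple point and nothing from a node. To make use of the nodes of $\Gamma$, we will take square roots of both $s$ and $t$ there. Doing only this would produce a product of two hyperelliptic curves, so we also add four branch lines, whose purpose is to kill the fundamental group.

For $j=1,2$, let $P_j$ be a homogeneous form of degree $2a_j$ that vanishes at the $2a_j$ critical points in $f_j^{-1}(1)$. Let $R_j$ be a homogeneous form of degree $2$ with distinct zeros. We choose these zeros so that the four values taken by $f_1$ on the zeros of $R_1$ and by $f_2$ on the zeros of $R_2$ are distinct, and are regular values of both $f_1$ and $f_2$. In particular, none of these values is $0$, $1$ or $\infty$, and $P_j$ and $R_j$ have no common zero.

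\begin{defn} The surface $S_0$ is the subvariety of the total space of $\cO(a_1,1) \oplus \cO(1,a_2)$ given by
\[u^2 = P_1(x)R_2(y), \qquad v^2 = R_1(x)P_2(y).\]
We write $\pi:S_0 \to \pp^1 \times \pp^1$ for the projection, and $B_u$ and $B_v$ for the zero sets of the two right hand sides.
\end{defn}

The map $\pi$ is finite, so $S_0$ is projective. It is a Galois cover with group $(\zz/2)^2$, acting by the signs of $u$ and $v$. Each of $B_u$ and $B_v$ is a union of horizontal and vertical lines, which we call the \emph{branch lines}, and no line belongs to both. A point lies on at most two branch lines. After we absorb square roots of units into $u$ and $v$, the cover has one of four local forms.
\begin{enumerate}[(1)]
\item Over a point on no branch line, there are four unbranched sheets.
\item Over a point on exactly one branch line $\{s=0\}$, there are two copies of the smooth surface $w^2 = s$.
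\item Over a point where a line $\{s=0\}$ of $B_u$ meets a line $\{t=0\}$ of $B_v$, there is one smooth point. It has local coordinates $(u,v)$, with $s=u^2$ and $t=v^2$.
\item Over a point where two lines of $B_u$ meet, or two lines of $B_v$ meet, there are two copies of the $A_1$ singularity $w^2=st$.
\end{enumerate}
There are $4a_1+4a_2$ points of type (4), so $S_0$ has $8(a_1+a_2)$ singular points.

\begin{lemma} The curve $D = \pi^{-1}(\Gamma)$ is irreducible, and it avoids the singular points of $S_0$. It has exactly $12a_1a_2$ singular points, all of which are ordinary quadruple points.
\label{lemma_D}
\end{lemma}

\begin{proof} The quadruple points of $\Gamma$ lie over the values $0$ and $\infty$, so they are of type (1). They give $8a_1a_2$ ordinary quadruple points of $D$.

The nodes of $\Gamma$ are the points where $P_1(x) = P_2(y) = 0$, so they are of type (3). The equation $s^2=t^2$ pulls back to $u^4=v^4$. This gives $4a_1a_2$ more ordinary quadruple points.

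Now let $(x,y)$ be a smooth point of $\Gamma$. If it lies on no branch line, then $D$ is smooth above it. Otherwise we may assume, by symmetry, that $x$ is a zero of $P_1R_1$. We claim that $y$ is a regular point of $f_2$ and is not a zero of $P_2R_2$.

If $P_1(x)=0$, then $f_2(y)=1$, so $R_2(y) \neq 0$. Also $P_2(y) \neq 0$, because $(x,y)$ is not a node, and hence $y$ has local degree $1$. If $R_1(x)=0$, then $f_2(y) = f_1(x)$ is a regular value of $f_2$. It differs from $1$ and from the values of $f_2$ on the zeros of $R_2$. This proves the claim in both cases.

It follows that $(x,y)$ is of type (2), and that near it $\Gamma$ is a graph $t=h(s)$. Its preimage is given by $t=h(w^2)$ in the coordinates $(w,t)$, and so is smooth. We have now examined every point of $\Gamma$, and none was of type (4).

Lastly, by the claim and its mirror image, $\Gamma$ crosses the lines $R_1=0$ and $R_2=0$ transversely, at points on no other branch line. The monodromy around a crossing of the first kind changes the sign of $v$ alone. Around one of the second kind, it changes the sign of $u$ alone. Since $\Gamma$ is irreducible, the monodromy criterion shows that $D$ is irreducible.
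\end{proof}

Let $S \to S_0$ be the minimal resolution, which replaces each $A_1$ point by a smooth rational curve of square $-2$. By Lemma \ref{lemma_D}, we may regard $D$ as a curve in $S$.

\begin{defn} The surface $X_m$ is the blow-up of $S$ at the $12a_1a_2$ singular points of $D$. The curve $C_m \subset X_m$ is the proper transform of $D$.
\label{defn_X}
\end{defn}

One blow-up resolves an ordinary quadruple point, so $C_m$ is smooth. It is connected because $D$ is irreducible.

\section{Inequalities for immersed surfaces}

\subsection{For the positive double points} We first prove Proposition \ref{propn_positive}.

Let $\Sigma$ be an immersed surface homologous to $C$, and abbreviate $p = p(\Sigma)$ and $n = n(\Sigma)$. Apply Lemma \ref{lemma_moves}(b) at each negative double point and Lemma \ref{lemma_moves}(a) at each positive one. The result is a connected, embedded surface of genus $g(\Sigma)+p$ that represents $[C]$ in $X \# n\cpbar$.

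We can identify $X \# n\cpbar$ with the blow-up of $X$ at $n$ points not on $C$, in a way that respects the summand $H_2(X;\zz)$. This blow-up is projective, and hence K\"ahler. It contains $C$ as a complex curve, and so as a symplectic surface. Theorem \ref{thm_thom} gives $g(\Sigma)+p \geq g(C)$. \qed

\subsection{For the negative double points} Next we prove Proposition \ref{propn_negative}.

This time, apply Lemma \ref{lemma_moves}(c) at each positive double point and Lemma \ref{lemma_moves}(a) at each negative one. We get a connected, embedded surface of genus $g(\Sigma)+n$ that represents $\xi$ in the simply connected manifold $Z = X \# p\cp$. The class $\xi$ is still divisible by $2$, and
\[b_2(Z) - \sigma(Z) = 2b^-(Z) = 2b^-(X),\]
whatever the value of $p$. By Theorem \ref{thm_rokhlin},
\[2(g(\Sigma)+n) \geq \sigma(Z) - \tfrac12\xi^2 - b_2(Z) = -\tfrac12\xi^2 - 2b^-(X).\]
Dividing by $2$ gives the proposition. \qed

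\section{Computations for $X_m$ and $C_m$}

\subsection{The fundamental group}

We use the projection of $S$ to the $x$-line. The first half of the argument is a standard one; compare \cite[Lemma 1.5]{nori}.

\begin{lemma} The surface $X_m$ is simply connected.
\label{lemma_pi1}
\end{lemma}

\begin{proof} Blowing up does not change the fundamental group, so it is enough to treat $S$. Let $\rho:S \to \pp^1$ be the projection to the $x$-line, and let $\Delta \subset \pp^1$ be the zero set of $P_1R_1$. Put $S^\circ = \rho^{-1}(\pp^1 \setminus \Delta)$.

Over $\pp^1 \setminus \Delta$, only the local forms (1) and (2) occur, and the only branch lines are those on which $y$ is constant. So $\rho$ is a proper submersion on $S^\circ$, and hence a fiber bundle. Its fiber $F$ is the $(\zz/2)^2$-cover of the $y$-line obtained by taking square roots of $R_2$ and $P_2$. The monodromies around the zeros of these two forms generate the group, so $F$ is connected.

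We next observe that $\rho$ has a local section near each $x_0 \in \Delta$. The line $x=x_0$ contains a point of type (4). Above that point, $S_0$ has the form $w^2=st$, where $s$ is a coordinate on the $x$-line centered at $x_0$. One chart of the minimal resolution has coordinates $(s,z)$, with $w=sz$ and $t=sz^2$. The disk $z=0$ is the required section.

The group $\pi_1(\pp^1 \setminus \Delta)$ is generated by loops that run out along a path, circle one point of $\Delta$, and return along the same path. By the homotopy exact sequence, $\pi_1(S^\circ)$ is generated by $\pi_1(F)$ together with any one lift of each of these loops. Since $F$ is connected, we may choose each lift so that its circular part bounds a disk in a local section. These lifts are null-homotopic in $S$. The map $\pi_1(S^\circ) \to \pi_1(S)$ is onto, because $S \setminus S^\circ$ has real codimension $2$. It follows that $\pi_1(F) \to \pi_1(S)$ is onto, for every fiber $F \subset S^\circ$.

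Now let $x_0$ be a zero of $R_1$. As a set, the fiber of $S_0$ over $x_0$ is the curve
\[v=0, \qquad u^2 = P_1(x_0)R_2(y).\]
This is a double cover of the $y$-line branched at two points, so it is a sphere. The fiber $\rho^{-1}(x_0)$ consists of the proper transform of this sphere and $4a_2$ disjoint exceptional spheres, each of which meets it in one point. Thus $\rho^{-1}(x_0)$ is simply connected, and so is a regular neighborhood $N$ of it. Since $\rho$ is proper, $N$ contains every sufficiently nearby fiber $F$. For such a fiber, the surjection $\pi_1(F) \to \pi_1(S)$ factors through $\pi_1(N) = 1$.
\end{proof}

\subsection{The numerical invariants}

It will be convenient to write
\[A = a_1a_2 = 4m^4-4m^2, \qquad B = a_1+a_2 = 4m^2.\]
Let $F_1$ and $F_2$ be the pullbacks, to $S$ or to $X_m$, of the classes of $\cO(1,0)$ and $\cO(0,1)$. Because $\pi$ has degree $4$, we have $F_1^2=F_2^2=0$ and $F_1 \cdot F_2=4$.

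\begin{lemma} The canonical class of $S$ is $K_S = (a_1-1)F_1+(a_2-1)F_2$. The surface $X_m$ is of general type, and $b^-(X_m) = 14A+8B+1$.
\label{lemma_betti}
\end{lemma}

\begin{proof} By adjunction, the canonical bundle of $S_0$ is the pullback of
\[\cO(-2,-2) \otimes \cO(a_1,1) \otimes \cO(1,a_2) = \cO(a_1-1,a_2-1).\]
The minimal resolution of an $A_1$ singularity is crepant, which gives the formula for $K_S$. Since $a_j \geq 4$, the class $K_S$ is nef and big, so $S$ and $X_m$ are of general type. We also get
\[K_S^2 = 8(a_1-1)(a_2-1) = 8A-8B+8.\]

Next we compute the Euler characteristic. The curve $B_u$ consists of $2a_1+2$ spheres meeting in $4a_1$ points, so $\chi(B_u)=4$. Likewise $\chi(B_v)=4$. The set $B_u \cap B_v$ consists of the $4A$ points with $P_1=P_2=0$ and the $4$ points with $R_1=R_2=0$. A point has four, two or one preimages under $\pi$, according as it lies on neither, one or both of $B_u$ and $B_v$. Hence
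\[\chi(S_0) = 4\chi(\pp^1 \times \pp^1) - 2\chi(B_u) - 2\chi(B_v) + \chi(B_u \cap B_v) = 4A+4.\]
Resolving each of the $8B$ singular points adds $1$, so $\chi(S) = 4A+8B+4$. The signature theorem gives
\[\sigma(S) = \tfrac13\left(K_S^2-2\chi(S)\right) = -8B.\]
Since $b_1(S)=0$ by Lemma \ref{lemma_pi1},
\[b^-(S) = \tfrac12\left(\chi(S)-2-\sigma(S)\right) = 2A+8B+1.\]
Each of the $12A$ blow-ups raises $b^-$ by $1$.
\end{proof}

\begin{lemma} The class of $C_m$ is divisible by $2$, and
\[C_m^2 = -64A+64B+32, \qquad g(C_m) = 8A+28B+9.\]
\label{lemma_class}
\end{lemma}

\begin{proof} The curve $\Gamma$ is reduced and is not a branch line, so $D$ is the pullback of $\Gamma$ as a divisor. Let $E_1,\ldots,E_{12A}$ be the exceptional curves of $X_m \to S$. By Lemma \ref{lemma_D},
\[[C_m] = (4a_1+2)F_1+(4a_2+2)F_2 - 4\sum_l E_l\]
in integral homology. Every coefficient is even. The square of this class is
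\[C_m^2 = 8(4a_1+2)(4a_2+2) - 16 \cdot 12A = -64A+64B+32.\]
The canonical class of $X_m$ is $K_S+\sum_l E_l$, so
\begin{align*}
K_{X_m} \cdot C_m &= 4(a_1-1)(4a_2+2)+4(a_2-1)(4a_1+2)+4 \cdot 12A\\
&= 80A-8B-16.
\end{align*}
As $C_m$ is smooth and connected, the adjunction formula gives
\[2g(C_m)-2 = C_m^2+K_{X_m}\cdot C_m = 16A+56B+16. \qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_curves}] Take $X_m$ and $C_m$ as in Definition \ref{defn_X}. The surface is simply connected by Lemma \ref{lemma_pi1}. The remaining assertions are Lemmas \ref{lemma_betti} and \ref{lemma_class}, with $A=4m^4-4m^2$ and $B=4m^2$.
\end{proof}

\subsection{Spheres homologous to $C_m$}

We can now prove Theorem \ref{thm_main}. We state it again in a form that allows surfaces of any genus.

\begin{thm} Let $m \geq 4$. Then $\delta_m>0$, and every immersed surface $\Sigma$ in $X_m$ that is homologous to $C_m$ satisfies
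\[g(\Sigma)+p(\Sigma) \geq g_m \qquad \text{and} \qquad g(\Sigma)+n(\Sigma) \geq \delta_m.\]
\end{thm}

\begin{proof} The first inequality is Proposition \ref{propn_positive}. By Theorem \ref{thm_curves}, Proposition \ref{propn_negative} applies to $[C_m]$, and its right hand side is
\[-\tfrac14C_m^2-b^-(X_m) = (64m^4-128m^2-8)-(56m^4-24m^2+1) = \delta_m.\]
For $m \geq 4$, we have $\delta_m = 8m^2(m^2-13)-9 \geq 375$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_gap}] Let $\xi_m = [C_m]$. Theorem \ref{thm_thom} gives $g(\xi_m)=g_m$, while
\[c(\xi_m) \geq c^+(\xi_m)+c^-(\xi_m) \geq g_m+\delta_m.\]
As $m \to \infty$, we have $\delta_m \to \infty$ and $\delta_m/g_m \to \frac14$.
\end{proof}

Our examples are divisible classes of negative square, on manifolds that grow with $m$. Moreover, each of our two lower bounds is by itself also a lower bound for $g(\xi)$. The argument therefore does not decide the following.

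\begin{question} Can $c(\xi)$ exceed $g(\xi)$ when $\xi$ is primitive, or when $\xi^2 \geq 0$? Can $c-g$ be unbounded on a single closed, simply connected 4-manifold? Can $c^+(\xi)$ alone exceed $g(\xi)$?
\end{question}

\end{document}
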